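\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ptr}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[The residue formula for duality in singularity categories]
{An Elementary Proof of the Residue Formula for Duality in Singularity Categories}
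\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Murfet's formula for the Serre duality pairing in the singularity category of an isolated Gorenstein singularity. The argument is an induction on the dimension, starting from linear algebra over a self-injective ring. It uses no injective resolutions, local duality or homological perturbation, and it does not assume Auslander's duality theorem. The same induction shows that the Kapustin--Li pairing is nondegenerate.
\end{abstract}

\maketitle

\section{Introduction}

A Serre functor $\mathbb{S}$ on a triangulated category $\cT$ over a field $k$, in the sense of Bondal and Kapranov \cite{BK}, comes with natural nondegenerate pairings
\[
\cT(Y,\mathbb{S}X)\otimes_k \cT(X,Y)\lto k\,.
\]
A formula for such a pairing is usually found by first constructing a duality isomorphism and then following a morphism through the construction. Once the formula is known, one can instead try to verify its properties directly. We show that for singularity categories this is much the easier route.

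Let $(R,\fm,k)$ be a local Gorenstein ring of dimension $d$ with an isolated singularity, so that $R_\fp$ is regular for all primes $\fp\neq\fm$. Write $\cT$ for the homotopy category of acyclic complexes of finite free $R$-modules. By work of Buchweitz \cite{Buchweitz} this is a model for the singularity category of $R$, and for the stable category of maximal Cohen--Macaulay modules. Auslander \cite{Auslander} proved that duality holds in $\cT$ with $\mathbb{S}=[d-1]$; for later proofs and refinements of the duality isomorphism see \cite{Buchweitz,OY,HI,HL}. A formula for the pairing was proposed for hypersurfaces by Kapustin and Li \cite{KL}, and the general formula was found and proved by Murfet \cite{Murfet}.

To state it, take $X\in\cT$ with differential $\partial$. There exist a system of parameters $\bt=(t_1,\ldots,t_d)$ and maps $\lambda_j:X\to X$ of degree $-1$ such that
\begin{equation}\label{eq:homotopies}
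\partial\lambda_j+\lambda_j\partial=t_j\cdot 1_X\qquad(1\le j\le d)\,.
\end{equation}
For a morphism $\alpha:X\to X[d-1]$ and an integer $i$, form the generalised fraction
\begin{equation}\label{eq:pretrace}
\ptr{\alpha}=(-1)^{\binom{d+1}{2}+i}
\begin{bmatrix}\tr(\alpha\lambda_1\cdots\lambda_d\,\partial)^i\\ t_1,\ldots,t_d\end{bmatrix}\in H^d_\fm(R)\,,
\end{equation}
where $\tr(-)^i$ is the trace on $X^i$. We prove the main theorem of \cite{Murfet} in the following form, which includes the refinements in \cite[\S5]{Murfet} concerning choices and rings that do not contain a field.

\begin{theoremn}[Murfet]
The class $\ptr{\alpha}$ depends only on $\alpha\in\cT(X,X[d-1])$, and not on $i$, $\bt$ or the $\lambda_j$. The pairing
\[
\cT(Y,X[d-1])\otimes_R\cT(X,Y)\lto H^d_\fm(R)\,,\qquad \psi\otimes\phi\longmapsto\ptr{\psi\phi}
\]
is perfect, natural in $X$ and $Y$, and compatible with suspension. If $R$ is a $k$-algebra and $\zeta:H^d_\fm(R)\to k$ is a $k$-linear map which is nonzero on the socle, then the $k$-valued pairing
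\[
\langle\psi,\phi\rangle=\zeta\ptr{\psi\phi}=(-1)^{\binom{d+1}{2}}\,\zeta\!
\begin{bmatrix}\tr(\psi\phi\lambda_1\cdots\lambda_d\,\partial)^0\\ t_1,\ldots,t_d\end{bmatrix}
\]
has the same three properties.
\end{theoremn}

Murfet derives Auslander's duality from complete injective resolutions, and makes these resolutions explicit by applying the perturbation lemma to a stable Koszul complex. We know of no other proof of the formula in this generality. For hypersurfaces, Dyckerhoff and Murfet \cite{DM12} replace the injective resolutions by local duality, keeping the stable Koszul complex and the perturbation lemma.

Our proof uses none of these tools. It removes the factors $\lambda_j$ from the formula one at a time, by means of two observations. First, every morphism $X/t_1X\to Y/t_1Y$, of any degree, can be written as $\phi_0+\phi\lambda_1$ where $\phi_0$ and $\phi$ are morphisms over $R$. Second, the trace for $R/(t_1)$ vanishes on morphisms defined over $R$: its value comes from an element of $R/(t_2,\ldots,t_d)$ which is killed by the nonzerodivisor $t_1$. Pairing $\psi$ with $\phi_0+\phi\lambda_1$ over $R/(t_1)$ is therefore the same as pairing it with $\phi$ over $R$. This reduces nondegeneracy to dimension zero, where it is a statement about matrices. Local cohomology serves only as a place to compare the values obtained from different systems of parameters.

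Several ingredients have precedents. In dimension zero the duality is the classical one of Tate and Auslander--Reiten. In dimension one there are trace descriptions over the total ring of fractions; see Roy \cite[\S3]{Roy} and, for lattices over group rings, Th\'evenaz \cite{Thevenaz}. The first observation above is the familiar splitting of the cone of a null-homotopic map. Dyckerhoff and Murfet \cite{DM13,Cut} use this splitting to describe $X/\bt X$ for a matrix factorisation $X$. The second observation is related to their direct proof that the $\lambda_j$ anticommute inside a supertrace \cite[Appendix A]{DM13}. Our contribution is the induction which combines the two, and which yields nondegeneracy and symmetry of the explicit pairing together.

\medskip
\textbf{Matrix factorisations.} If the trace is replaced by the supertrace, the induction runs from a power series ring down to the Jacobi algebra of a potential. It then proves that the Kapustin--Li pairing is nondegenerate, a result of \cite{Murfet,DM12}; see \cite{DL} for an analytic approach.

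\medskip
\textbf{Outline.} Section \ref{sec:prelim} lists the textbook facts that we assume and proves two standard lemmas. The induction is carried out in Section \ref{sec:induction}, and the main theorem is deduced in Section \ref{sec:pairing}. Section \ref{sec:mf} treats matrix factorisations.

\section{Preliminaries}\label{sec:prelim}

Let $(R,\fm,k)$ be a commutative noetherian local Gorenstein ring of dimension $d$, and put $E=H^d_\fm(R)$. We use the following facts. For the first two see \cite[Chapters 2 and 3]{BH}, and for the third see \cite[\S4]{Kunz}.
\begin{itemize}
\item[(G1)] The injective dimension of $R$ is $d$. A system of parameters is a regular sequence in any order, and the quotient of $R$ by part of such a system is Gorenstein.
\item[(G2)] $E$ is an injective envelope of $k$. In particular $\Hom_R(-,E)$ preserves the length of modules of finite length.
\item[(G3)] For a system of parameters $\bt$, the generalised fraction $r\mapsto[\,r/\bt\,]$ is an $R$-linear map $R\to E$ with kernel $(\bt)$. If $t_1,\ldots,ut_j,\ldots,t_d$ is also a system of parameters then
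\[
[\,r\,/\,t_1,\ldots,t_d\,]=[\,ur\,/\,t_1,\ldots,ut_j,\ldots,t_d\,]\,.
\]
\end{itemize}
Up to a sign depending only on $d$, which will not matter, $[\,r/\bt\,]$ is the \v{C}ech class of $r/(t_1\cdots t_d)$. When $d=0$ it is the element $r$ of $E=R$. A pairing with values in $E$, or in $k$, is \emph{perfect} if it identifies each of the two modules with the dual of the other.

A \emph{map} $f:X\to Y$ of degree $p$ between complexes is any family of linear maps $f^i:X^i\to Y^{i+p}$. Set $Df=\partial f-(-1)^pf\partial$, so that
\[
D^2=0\,,\qquad D(fg)=(Df)g+(-1)^{p}f\,Dg\,.
\]
We call $f$ \emph{closed} if $Df=0$ and \emph{exact} if $f=Dh$ for some $h$. Thus $\cT(X,Y[p])$ is the module of closed maps of degree $p$ modulo exact ones, and \eqref{eq:homotopies} reads $D\lambda_j=t_j$. Compatibility with suspension is the identity
\begin{equation}\label{eq:suspension}
\ptr{\alpha[1]}=(-1)^d\ptr{\alpha}\,,
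\end{equation}
as in \cite[Lemma 5.3]{Murfet}, where $\alpha[1]$ is $\alpha$ regarded as a map on $X[1]$. It says that the pairing is invariant under suspension when $X[1][d-1]$ is identified with $X[d-1][1]$ by the sign $(-1)^d$.

Let $t\in\fm$ be a nonzerodivisor and $X,Y\in\cT$. The sequence $0\to X\xrightarrow{t}X\to X/tX\to0$ shows that $X/tX$ is acyclic. As all terms are free, every map $X/tX\to Y/tY$ lifts to a map $X\to Y$, a map reduces to zero if and only if it is divisible by $t$, and $tf=0$ implies $f=0$.

The first lemma is the usual comparison theorem for complete resolutions \cite{Buchweitz}.

\begin{lemma}\label{lem:comparison}
Let $X,Y\in\cT$ and $i,p\in\mathbb{Z}$.
\begin{itemize}
\item[(i)] A linear map $u:X^i\to Y^{i+p}$ with $\partial u\partial=0$ is a component of a closed map of degree $p$.
\item[(ii)] A closed map $f:X\to Y$ of degree $p$ is exact if $f^i\partial=\partial h\partial$ for some $h:X^i\to Y^{i+p-1}$.
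\end{itemize}
\end{lemma}

\begin{proof}
Shifting $Y$, we may take $p=0$. Consider a linear map $v:X^a\to Y^b$. If $\partial v=0$ then $v$ has the form $\partial w$, because $X^a$ is free. If $v\partial=0$ then $v$ has the form $w\partial$, because
\[
\Ext^1_R(\Coker\partial_X^a,R)\cong\Ext^{d+1}_R(\Coker\partial_X^{a+d},R)=0\,.
\]

(i) Put $f^i=u$. Since $\partial f^i\partial=0$ we can solve $f^{i+1}\partial=\partial f^i$ and $\partial f^{i-1}=f^i\partial$. Then $\partial f^{i\pm1}\partial=0$, so we can continue upwards from $f^{i+1}$ and downwards from $f^{i-1}$.

(ii) Put $h^i=h$. The hypothesis gives $(f^i-\partial h^i)\partial=0$ and $\partial(f^{i-1}-h^i\partial)=0$, so we can solve
\[
f^i=\partial h^i+h^{i+1}\partial\,,\qquad f^{i-1}=\partial h^{i-1}+h^i\partial\,.
\]
The maps $h^{i\pm1}$ satisfy the hypothesis in degrees $i\pm1$, and again we continue in both directions.
\end{proof}

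\begin{lemma}\label{lem:finite}
For $X,Y\in\cT$ the module $\cT(X,Y)$ is finitely generated. If $R$ has an isolated singularity, then the ideal
\[
I_X=\{\,t\in R\mid t\cdot1_X\text{ is exact}\,\}
\]
contains a power of $\fm$. Hence $I_X$ contains a system of parameters and $\cT(X,Y)$ has finite length.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:comparison}(ii) a closed map with $f^0=0$ is exact, so $\cT(X,Y)$ is a subquotient of $\Hom_R(X^0,Y^0)$. Now let $\fp\ne\fm$ be prime. The cokernel of $\partial:X^{-1}\to X^0$ is a syzygy of arbitrarily high order, so it becomes free over the regular ring $R_\fp$. Over $R_\fp$ the image is then a free direct summand, and so $\partial=\partial h\partial$ for some $h:X^0_\fp\to X^{-1}_\fp$. Clearing denominators gives $t\partial=\partial h'\partial$ over $R$ with $t\notin\fp$, and $t\in I_X$ by Lemma \ref{lem:comparison}(ii). Thus no prime other than $\fm$ contains $I_X$. Finally, $I_X$ annihilates $\cT(X,Y)$.
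\end{proof}

\section{Duality by induction}\label{sec:induction}

In this section $R$ is any local Gorenstein ring of dimension $d$. We do not ask that the singularity be isolated, since that condition need not pass to quotients. Fix a system of parameters $\bt$ and put $A=R/(\bt)$. For $X\in\cT$ and a map $\gamma:X\to X$ of degree $-1$ define
\[
\tau(\gamma)=\tr(\gamma\partial)^0\in R\,.
\]
By \emph{homotopies for $\bt$ on $X$} we mean maps $\lambda=(\lambda_1,\ldots,\lambda_d)$ satisfying \eqref{eq:homotopies}. Given these, and a map $\alpha:X\to X$ of degree $d-1$, set
\[
T_\lambda(\alpha)=\tau(\alpha\lambda_1\cdots\lambda_d)\bmod(\bt)\ \in A\,.
\]

\begin{theorem}\label{thm:induction}
Let $X,Y\in\cT$, let $\lambda$ be homotopies for $\bt$ on $X$, and let $p+q=d-1$. Let $\psi:Y\to X$ be closed of degree $p$.
\begin{itemize}
\item[(i)] If $T_\lambda(\psi\phi)=0$ for every closed $\phi:X\to Y$ of degree $q$, then $\psi$ is exact.
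\item[(ii)] If $\mu$ are homotopies for $\bt$ on $Y$ and $\phi:X\to Y$ is closed of degree $q$, then
\[
T_\lambda(\psi\phi)=(-1)^{pq}\,T_\mu(\phi\psi)\,.
\]
\end{itemize}
\end{theorem}

We need three lemmas. The first only uses the cyclic property of the trace of matrices; its second part is the calculation of \cite[Lemma 5.1]{Murfet}.

\begin{lemma}\label{lem:trace}
The functional $\tau$ has the following properties.
\begin{itemize}
\item[(i)] It vanishes on exact maps.
\item[(ii)] If $\gamma$ is closed then $\tau(\gamma)=(-1)^i\tr(\gamma\partial)^i$ for all $i$.
\item[(iii)] If $\psi:Y\to X$ and $\phi:X\to Y$ are closed of degrees $p,q$ with $p+q=-1$, then $\tau(\psi\phi)=(-1)^{pq}\tau(\phi\psi)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), $\tau(Dh)=\tr(\partial h\partial)^0=\tr(h\partial\partial)^{-1}=0$. For (ii), $\tr(\gamma\partial)^i=\tr(\partial\gamma)^{i+1}=-\tr(\gamma\partial)^{i+1}$. In (iii) the product $pq$ is even, and by (ii)
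\[
\tau(\psi\phi)=(-1)^q\tr(\psi\partial\phi)^0=(-1)^q\tr(\phi\psi\partial)^q=\tau(\phi\psi)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zero}
Theorem \ref{thm:induction} holds when $d=0$.
\end{lemma}

\begin{proof}
Here $T_\lambda=\tau$, so (ii) is Lemma \ref{lem:trace}(iii). For (i), let $u:X^0\to Y^q$ satisfy $\partial u\partial=0$. By Lemma \ref{lem:comparison}(i) we have $u=\phi^0$ for a closed map $\phi$, and so $\tr(\psi\partial u)=(-1)^q\tau(\psi\phi)=0$. In other words, the functional $u\mapsto\tr(\psi\partial u)$ vanishes on the kernel of
\[
\Hom_R(X^0,Y^q)\lto\Hom_R(X^{-1},Y^{q+1})\,,\qquad u\longmapsto\partial u\partial\,.
\]
Since $R$ is self-injective, the functional factors through this map. Every functional on the target is $\tr(h\,\cdot\,)$ for some $h:Y^{q+1}\to X^{-1}$, so there is an $h$ with
\[
\tr(\psi\partial u)=\tr(h\partial u\partial)=\tr(\partial h\partial u)\qquad\text{for all }u:X^0\to Y^q\,.
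\]
Hence $\psi\partial=\partial h\partial$ on $Y^q$, and $\psi$ is exact by Lemma \ref{lem:comparison}(ii).
\end{proof}

\begin{lemma}\label{lem:vanishing}
Suppose that $X$ has homotopies $\lambda$ for $\bt$. Fix $j$ and let $J$ be the ideal generated by the $t_l$ with $l\neq j$. If a map $\gamma:X\to X$ of degree $-1$ is closed modulo $J$, then $\tau(\gamma)\in J$.
\end{lemma}

\begin{proof}
Modulo $J$ we have $t_j\gamma=D(\lambda_j\gamma)$, so $t_j\tau(\gamma)\in J$ by Lemma \ref{lem:trace}(i). But $t_j$ is a nonzerodivisor on $R/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:induction}]
We use induction on $d$, starting from Lemma \ref{lem:zero}. Let $d>0$. The ring $R'=R/(t_1)$ is Gorenstein of dimension $d-1$, the reductions of $X$ and $Y$ to $R'$ are acyclic, and $\lambda_2,\ldots,\lambda_d$ reduce to homotopies for the system of parameters $t_2,\ldots,t_d$. For a map $\beta:X\to X$ of degree $d-2$ put
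\[
T'_\lambda(\beta)=\tau(\beta\lambda_2\cdots\lambda_d)\bmod(\bt)\,.
\]
This is the functional of the theorem for $R'$, evaluated on the reduction of $\beta$. We have
\begin{equation}\label{eq:step}
T_\lambda(\alpha)=T'_\lambda(\alpha\lambda_1)\,,\qquad\text{and}\qquad
T'_\lambda(\beta)=0\ \text{ if $\beta$ is closed over $R$.}
\end{equation}
The first identity is the definition. The second is Lemma \ref{lem:vanishing}, because $\beta\lambda_2\cdots\lambda_d$ is closed modulo $(t_2,\ldots,t_d)$.

(i) Take any closed map $X/t_1X\to Y/t_1Y$ of degree $q-1$ and lift it to a map $f:X\to Y$. Then $Df=(-1)^qt_1\phi$ for some $\phi$ of degree $q$. Applying $D$ and cancelling $t_1$ shows that $\phi$ is closed. Hence $D(\phi\lambda_1)=(-1)^qt_1\phi$, and $f-\phi\lambda_1$ is closed over $R$. By \eqref{eq:step},
\[
T'_\lambda(\psi f)=T'_\lambda(\psi\phi\lambda_1)=T_\lambda(\psi\phi)=0\,.
\]
By induction $\psi$ is exact modulo $t_1$, say $\psi=Dh+t_1\eta$. Applying $D$ and cancelling $t_1$ shows that $\eta$ is closed, and therefore $\psi=D(h+\lambda_1\eta)$.

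(ii) The map $\phi\lambda_1-(-1)^q\mu_1\phi$ is closed over $R$, and $\psi\mu_1$ is closed modulo $t_1$ of degree $p-1$. Using \eqref{eq:step} and then the inductive hypothesis for $\psi\mu_1$ and $\phi$,
\begin{align*}
T_\lambda(\psi\phi)=T'_\lambda(\psi\phi\lambda_1)&=(-1)^q\,T'_\lambda(\psi\mu_1\phi)\\
&=(-1)^{q+(p-1)q}\,T'_\mu(\phi\psi\mu_1)=(-1)^{pq}\,T_\mu(\phi\psi)\,.\qedhere
\end{align*}
\end{proof}

\section{The pairing in local cohomology}\label{sec:pairing}

Now let $R$ be a local Gorenstein ring of dimension $d$ with an isolated singularity. By Lemma \ref{lem:finite} any two objects of $\cT$ have homotopies for a common system of parameters. We deduce the main theorem, beginning with the independence of choices.

\begin{proposition}\label{prop:choices}
For a closed map $\alpha:X\to X$ of degree $d-1$, the element $\ptr{\alpha}$ of \eqref{eq:pretrace} is independent of $i$, $\lambda$ and $\bt$, and it vanishes if $\alpha$ is exact.
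\end{proposition}

\begin{proof}
The $\lambda_j$ are closed modulo $(\bt)$. So $\alpha\lambda_1\cdots\lambda_d$ is closed over $R/(\bt)$, and it is exact there if $\alpha$ is exact. Lemma \ref{lem:trace} for this ring shows that, whatever the value of $i$,
\[
\ptr{\alpha}=(-1)^{\binom{d+1}{2}}\,[\,T_\lambda(\alpha)\,/\,\bt\,]\,,
\]
and that this vanishes for exact $\alpha$. Independence of $\lambda$ is Theorem \ref{thm:induction}(ii) with $Y=X$ and $\phi=1_X$.

Let $\bt$ and $\bs$ be systems of parameters in $I_X$, and suppose first that they differ only in position $j$. Replacing $t_j$ by $s_jt_j$ and $\lambda_j$ by $s_j\lambda_j$ does not change \eqref{eq:pretrace}, by (G3). By symmetry, $\bt$ and $\bs$ both give the same class as the system with $s_jt_j$ in position $j$.

In general we use induction on the number of positions in which $\bt$ and $\bs$ differ. Let $j$ be one of them. The ideals $(t_l)_{l\neq j}$ and $(s_l)_{l\neq j}$ have finitely many minimal primes, none equal to $\fm$, so by prime avoidance some $u\in I_X\cap\fm$ lies in none of them. Replace both $t_j$ and $s_j$ by $u$. The resulting systems of parameters differ in fewer positions, and by the first case they give the same classes as $\bt$ and $\bs$ respectively.
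\end{proof}

\begin{theorem}\label{thm:perfect}
For $X,Y\in\cT$ and $p+q=d-1$ the pairing
\[
\cT(Y,X[p])\otimes_R\cT(X,Y[q])\lto E\,,\qquad\psi\otimes\phi\longmapsto\ptr{\psi\phi}
\]
is perfect and satisfies
\begin{equation}\label{eq:symmetry}
\ptr{\psi\phi}=(-1)^{pq}\ptr{\phi\psi}\,.
\end{equation}
It is natural in $X$ and $Y$, and \eqref{eq:suspension} holds.
\end{theorem}

\begin{proof}
Compute with a system of parameters in $I_X\cap I_Y$. Then \eqref{eq:symmetry} is Theorem \ref{thm:induction}(ii). Put $M=\cT(Y,X[p])$ and $N=\cT(X,Y[q])$. By Theorem \ref{thm:induction}(i) and (G3) the map $M\to\Hom_R(N,E)$ is injective. Exchanging $X$ and $Y$ and using \eqref{eq:symmetry}, so is $N\to\Hom_R(M,E)$. Both modules have finite length, so by (G2) their lengths agree and both maps are bijective.

Naturality in $Y$ is the identity $\ptr{(\psi g)\phi}=\ptr{\psi(g\phi)}$. Naturality in $X$ is the identity $\ptr{(f\psi)\phi}=\ptr{\psi(\phi f)}$ for a morphism $f$ of degree zero, and this is a case of \eqref{eq:symmetry}. Finally, the identity of the underlying module is a closed map $\sigma:X\to X[1]$ of degree $-1$, and $\alpha[1]=\sigma\alpha\sigma^{-1}$. Applying \eqref{eq:symmetry} to $\sigma\alpha$ and $\sigma^{-1}$, which have degrees $d-2$ and $1$, gives \eqref{eq:suspension}.
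\end{proof}

\subsection{The case of $k$-algebras}\label{sec:algebras}

Suppose that $R$ is a $k$-algebra, with $k\to R\to R/\fm$ the identity, and let $\zeta:E\to k$ be $k$-linear and nonzero on the socle. For $N$ of finite length, composition with $\zeta$ gives a map
\[
\Hom_R(N,E)\lto\Hom_k(N,k)\,.
\]
It is injective because every nonzero submodule of $E$ contains the socle, and hence bijective by (G2). Conversely, bijectivity for $N=k$ forces $\zeta$ to be nonzero on the socle, so these are exactly the functionals allowed in \cite{Murfet}. Composing the pairing of Theorem \ref{thm:perfect} with $\zeta$ therefore gives a perfect pairing over $k$, which inherits naturality and compatibility with suspension. The case $q=0$ completes the proof of the main theorem. \qed

\section{Matrix factorisations}\label{sec:mf}

Let $k$ be a field of characteristic zero and $S=k[[x_1,\ldots,x_n]]$, with maximal ideal $\fm$. Let $W\in\fm^2$ have an isolated critical point, so that the derivatives $t_j=\partial W/\partial x_j$ form a system of parameters $\bt$. A matrix factorisation of $W$ is a $\mathbb{Z}/2$-graded finite free module $X$ with an odd operator $Q$ such that $Q^2=W$. Maps between matrix factorisations form $\mathbb{Z}/2$-graded complexes under $Df=Qf-(-1)^{|f|}fQ$, and we write $\cM$ for the homotopy category.

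Choose a homogeneous basis of $X$ and put $\lambda_j=\partial Q/\partial x_j$. Differentiating $Q^2=W$ gives $D\lambda_j=t_j$. The Grothendieck residue $\Res:H^n_\fm(S)\to k$, taken with respect to $dx_1\wedge\cdots\wedge dx_n$, sends the socle generator $[\,1/x_1,\ldots,x_n\,]$ to $1$. So it can serve as the functional $\zeta$ of Section \ref{sec:algebras}.

\begin{theorem}[\cite{Murfet,DM12}]
The Kapustin--Li pairing $\cM(Y,X[n])\otimes_k\cM(X,Y)\to k$ given by
\[
\langle\psi,\phi\rangle=\frac{(-1)^{\binom{n-1}{2}}}{n!}\sum_{\pi\in S_n}\sgn(\pi)\,
\Res\begin{bmatrix}\str(\psi\phi\lambda_{\pi(1)}\cdots\lambda_{\pi(n)})\\ t_1,\ldots,t_n\end{bmatrix}
\]
is perfect.
\end{theorem}

\begin{proof}
We repeat Section \ref{sec:induction} for matrix factorisations of $W$ over the rings $S/(t_1,\ldots,t_j)$. The functional $\tau$ is now the supertrace of even maps, and the condition on degrees is that $p+q$ be congruent modulo $2$ to the dimension of the ring. Lemma \ref{lem:vanishing} and the inductive step used only that $\tau$ is linear, commutes with reduction and vanishes on exact maps. The supertrace has these properties, the last because $\str(fg)=(-1)^{|f||g|}\str(gf)$.

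It remains to start the induction over the self-injective ring $S/(\bt)$. Part (ii) is the identity just quoted. For part (i), if $\phi\mapsto\str(\psi\phi)$ vanishes on the kernel of $D$, then by self-injectivity it factors through $D$. So for some $h$ we have $\str(\psi\phi)=\str(h\,D\phi)=-(-1)^{|h|}\str((Dh)\phi)$ for all $\phi$ of degree $q$, and $\psi=\pm Dh$.

Thus Theorem \ref{thm:induction} holds for $T_\lambda(\alpha)=\str(\alpha\lambda_1\cdots\lambda_n)\bmod(\bt)$. The morphism modules of $\cM$ are finitely generated and killed by $\bt$. The length count of Theorem \ref{thm:perfect} and Section \ref{sec:algebras} now show that $\Res[\,T_\lambda(\psi\phi)/\bt\,]$ is a perfect pairing.

Finally, for $i\ne j$ the map $\lambda_i\lambda_j+\lambda_j\lambda_i$ is closed over $S$. Its product with $\psi\phi$ and the remaining $\lambda_l$, in any order, is closed modulo $(t_l)_{l\neq j}$, and so has supertrace in $(\bt)$ by Lemma \ref{lem:vanishing}. Exchanging two adjacent homotopies therefore changes the sign of the fraction, and each of the $n!$ terms of the sum equals $\Res[\,T_\lambda(\psi\phi)/\bt\,]$.
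\end{proof}

This argument does not pass through the ring $S/(W)$. For the identification of the Kapustin--Li pairing with the pairing of the main theorem for that ring, which we have not needed, see \cite[\S6]{Murfet}.

\end{document}
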